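\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\jw}{\mathbf{j}\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Decentralized Stability Conditions for DC Microgrids: An Exact Characterization via Graph Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which DC microgrids can be certified to be stable by decentralized conditions. We derive a criterion in which each line carries a pair of discs at each frequency, and each bus checks one scalar inequality and a local stability requirement. The criterion holds if and only if all finite covers of the microgrid, i.e. all rewirings of several copies of it, are stable with a common decay rate. A local test cannot distinguish a microgrid from its covers, so no local test certifies more, apart from marginal cases. The buses may be open-loop unstable, and for radial networks the criterion is necessary and sufficient for small-signal stability. Examples show a strict improvement over earlier conditions.
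\end{abstract}

\section{Introduction}

A DC microgrid connects converters, storage units and loads through power lines. Converters that are stable in isolation can destabilize one another once connected. Constant power loads, whose incremental resistance is negative, make this more likely. Since a system-wide model is often unavailable, one looks for stability conditions that each bus can check from its own data and that of its lines.

Many such conditions are known, and much effort has gone into reducing their conservatism. This paper finds the limit of that process and gives a condition that attains it.

\subsection{Literature review}

Passivity of the buses gives stability in any topology~\cite{GLH,NSM}, but it is restrictive. Scalable frequency-domain conditions that go further were developed in~\cite{LV,Les,PM}. For DC microgrids, Laib, Watson, Ojo and Lestas~\cite{LWOL} use quadratic constraints on stable buses, and on buses extended by their lines, and allow a different choice at each frequency. Their Theorem~1 is our starting point.

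That approach has since been extended to AC grids and to unstable subsystems~\cite{HL1,HL2}. Gain, phase and Davis--Wielandt shell conditions are unified in~\cite{LHCX}. Multipliers within a given class are optimized by semidefinite programming in~\cite{Gor}. Regional pole placement and Gershgorin-type specifications are treated in~\cite{Sun,Sto}. These works give sufficient conditions. The best sound certificate obtainable from prescribed information is proposed as a benchmark in~\cite{PL}.

Some exactness results are known. Multipliers attached to the edges of a graph, and their exactness when the links may contain unitary operators, go back to Langbort, Chandra and D'Andrea~\cite{LCD}. Acyclic networks are studied in~\cite{JN}. That local computations cannot distinguish a graph from its covers was observed by Angluin~\cite{Ang}. The closest precedent for our converse is static: Ruozzi and Tatikonda~\cite{RT} show that a real symmetric matrix with positive diagonal is scaled diagonally dominant if and only if all its covers are positive definite.

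\subsection{Main contributions}

We derive a decentralized criterion on the imaginary axis that holds \emph{if and only if} the finite covers of the microgrid are stable with a common decay rate (Theorem~\ref{thm:main}). It contains the conditions of~\cite{LWOL}, read with weights common to all buses, and it does not require stable buses. We show by an example that the common weights cannot be dispensed with in~\cite{LWOL}.

We deduce that the criterion is optimal among all local tests, whatever their form and however many hops of information they use (Theorem~\ref{thm:opt}). A matrix version holds for vector-valued voltages and currents (Theorem~\ref{thm:mimo}).

The main difficulty is the converse. Convex duality yields an instability in a fictitious network whose lines contain unitary matrices, and this has to be converted into an instability of an actual microgrid. Proposition~\ref{prop} does this.

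\subsection{Paper outline}

Section~\ref{sec:model} describes the model and the problem. Section~\ref{sec:main} states the results, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\subsection{Symbols and notations}

The closed right half-plane is $\C_+$, and $\mathbf{j}=\sqrt{-1}$. The conjugate transpose of $X$ is $X^*$, and $\alpha(X)$ is the largest real part of an eigenvalue of $X$. We write $\otimes$ and $\oplus$ for Kronecker products and direct sums, and $(n)_a=n(n-1)\cdots(n-a+1)$.

\section{Network models and problem setting}\label{sec:model}

\subsection{Graph and signals}

The microgrid is a connected graph without loops, with $n_b\ge2$ buses and $n_\ell$ arbitrarily directed lines. Its incidence matrix $\A$ has $\A_{jk}=1$ if line $k$ leaves bus $j$, $\A_{jk}=-1$ if it enters, and $\A_{jk}=0$ otherwise. The set of lines at bus $j$ is $\E_j$, with $\Delta_j=|\E_j|$ and $\Delta=\max_j\Delta_j$. For $k\in\E_j$, the other end of line $k$ is denoted by $j'$. Sums and products over $k$ at bus $j$ run over $\E_j$. Bus voltages are denoted by $v_j$ and line currents by $i_k$.

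\subsection{Line and bus dynamics}

We use the averaged model of~\cite{LWOL}. A line from $j$ to $j'$ obeys
\[
l_k\dot i_k=-r_ki_k+v_j-v_{j'},\qquad r_k,l_k>0,
\]
and has admittance $L_k(s)=1/(r_k+l_ks)$. Each bus comprises a converter, its controller and a load. It is a finite-dimensional system with input $-\sum_k\A_{jk}i_k$ and output $v_j$.

\begin{assumption}\label{as}
The microgrid has an equilibrium, near which the bus dynamics are continuously differentiable.
\end{assumption}

\subsection{Microgrid small-signal model}

From now on signals are deviations from this equilibrium. Let $(A_j,b_j,C_j,D_j)$ be the linearization of bus $j$. Write its transfer function as
\[
B_j=\nu_j/\mu_j,\qquad \mu_j(s)=\det(sI-A_j),
\]
without cancelling common factors. We do not assume that $A_j$ is Hurwitz.

A \emph{unitary tuple of size $d$} is a family $U=(U_k)$ of $d\times d$ unitary matrices, one for each line. Let $\A_U$ be obtained from $\A$ by replacing, in column $k$, the entry $1$ by $I$ and the entry $-1$ by $-U_k$. With $A=\oplus_jA_j$, $l=\oplus_kl_k$, and so on, consider
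\begin{equation}\label{eq:ss}
\begin{aligned}
\dot x&=(A\otimes I)x-(b\otimes I)\A_Ui,\\
v&=(C\otimes I)x-(D\otimes I)\A_Ui,\\
(l\otimes I)\dot i&=-(r\otimes I)i+\A_U^*v .
\end{aligned}
\end{equation}
Let $F(U)$ be its state matrix. For $d=1$ and $U_k=1$ this is the small-signal model of the microgrid. We call the microgrid \emph{stable} if that matrix is Hurwitz.

Taking Schur complements, $\det(sI-F(U))$ equals
\[
\prod_k\Big(s+\frac{r_k}{l_k}\Big)^d\det\big(\mu\otimes I+(\nu\otimes I)\A_U(L\otimes I)\A_U^*\big).
\]
Put $U_{jk}=U_k^*$ if line $k$ leaves $j$, and $U_{jk}=U_k$ if it enters $j$. A point $s$ that is not a pole of a line is therefore an eigenvalue of $F(U)$ if and only if
\begin{gather}
\mu_jv_j+\nu_j\sum_kL_k(v_j-w_{jk})=0,\label{eq:bus}\\
w_{jk}=U_{jk}v_{j'}\label{eq:link}
\end{gather}
have a nonzero solution with $v_j,w_{jk}\in\C^d$.

\subsection{Covers and local tests}

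Suppose that the $U_k$ are permutation matrices. Then \eqref{eq:ss} describes an actual, possibly disconnected, microgrid called a \emph{cover}. It consists of $d$ copies of every bus and line, with the copies of line $k$ reconnected according to $U_k$. The equilibrium lifts to every cover. Define
\[
\alpha^\star=\sup\{\alpha(F(U)):\ U\text{ a tuple of permutation matrices}\}.
\]

\begin{definition}[Local test]
Let arbitrary data, called labels, be attached to the buses and line ends. The \emph{view} of a bus is the tree of non-backtracking walks starting from it, with the models and labels met along them. A \emph{local test} is a rule by which a bus accepts or rejects as a function of its view. A microgrid \emph{passes} if all its buses accept for some labels. The test is \emph{sound} if every microgrid that passes is stable.
\end{definition}

The labels may be multipliers, fixed in advance or computed centrally. Conditions on buses, on buses with their lines, and on the outcome of any number of rounds of messages between neighbours are all local tests. Our problem is to find the best sound one.

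\section{Main results}\label{sec:main}

We first define the data attached to a line and the inequality checked at a bus.

\begin{definition}[Line discs]\label{def:discs}
For each line $k$ choose nonzero real numbers $\rho_{jk},\rho_{j'k}$ and complex numbers $\beta_{jk},\beta_{j'k}$ with
\begin{equation}\label{eq:pair}
\beta_{j'k}=-\overline{\beta_{jk}},\qquad \rho_{jk}\rho_{j'k}\big(1-|\beta_{jk}|^2\big)=1 .
\end{equation}
Put $c_{jk}=\beta_{jk}\rho_{jk}$. The \emph{disc} $\D_{jk}$ is $\{|z-c_{jk}|<\rho_{jk}\}$ if $\rho_{jk}>0$, and $\{|z-c_{jk}|>-\rho_{jk}\}\cup\{\infty\}$ if $\rho_{jk}<0$.
\end{definition}

\begin{definition}[Disc test]
At a point $s$, let
\[
h_j=\mu_j+\nu_j\sum_kL_k(1-c_{jk}),\qquad R_j=\sum_k|L_k|\rho_{jk}.
\]
Bus $j$ \emph{passes the disc test} if either
\begin{align}
&\text{all $\rho_{jk}$ are positive and }\ |h_j|>|\nu_j|R_j,\ \text{ or}\label{eq:testa}\\
&\text{exactly one is negative and }\ |h_j|<-|\nu_j|R_j.\label{eq:testb}
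\end{align}
\end{definition}

A \emph{termination} is a strictly proper real rational function $H_{jk}=\nu_{jk}/\mu_{jk}$, in lowest terms with $\mu_{jk}$ monic. Its value at a pole is $\infty$. It serves as a nominal model of the response of $v_{j'}$ to $v_j$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as}, the following are equivalent.
\begin{enumerate}
\item[(i)] There are terminations $H_{jk}$ such that:
\begin{enumerate}
\item[C1.] For every bus $j$, the function
\[
\chi_j=\Big(\mu_j+\nu_j\sum_kL_k(1-H_{jk})\Big)\prod_k\mu_{jk}
\]
has no zeros in $\C_+$.
\item[C2.] For every $\omega\in[0,\infty)$ there are line discs, with $H_{jk}(\jw)\in\D_{jk}$, for which every bus passes the disc test at $s=\jw$.
\end{enumerate}
\item[(ii)] For every $s\in\C_+$ there are line discs for which every bus passes the disc test at $s$.
\item[(iii)] $F(U)$ is Hurwitz for every unitary tuple of size $\Delta$.
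\item[(iv)] $\alpha^\star<0$.
\end{enumerate}
When they hold, the equilibrium is locally exponentially stable in the microgrid and in all its covers.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{remark}[Interpretation]
Condition C1 says that bus $j$ is stable when its lines are closed by the terminations. For $H_{jk}=0$ this means that its neighbours are ideal voltage sources. The disc $\D_{jk}$ is a region for the ratio $v_{j'}/v_j$. Inequality \eqref{eq:testa} says that \eqref{eq:bus} has no nonzero scalar solution with all ratios in the closed discs. For $\beta_{jk}=0$ it is a Gershgorin condition with one scaling per line. Circular regions play a similar role in Wielandt's work on sums of normal matrices~\cite{Wie}.
\end{remark}

\begin{remark}[Radial networks and decay rates]\label{rem:shift}
Every cover of a tree is a disjoint union of copies of it. For a radial microgrid, C1--C2 are therefore necessary and sufficient for stability.

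For any topology and $\sigma<\min_kr_k/l_k$, replacing $A_j$ by $A_j+\sigma I$ and $r_k$ by $r_k-\sigma l_k$ adds $\sigma I$ to $F(U)$. The shifted model thus satisfies C1--C2 exactly when $\alpha^\star<-\sigma$.
\end{remark}

\begin{remark}[Relation to~\cite{LWOL}]\label{rem:LWOL}
Suppose that the hypotheses of \cite[Thm.~1]{LWOL} hold, with the weights $\gamma_{ji},\delta_{ji}$ and the multipliers $\Pi^k$ independent of the bus $j$. Then C1--C2 hold. To see this, note that the constraints on the interconnection used in that proof survive the replacement of $\A$ by $\A_U$.

For Statement~1 there, $\Xi=\A_U(L\otimes I)\A_U^*$ has positive semidefinite Hermitian part. The norms of its blocks in row $j$, and in column $j$, sum to at most $J_j=|\sum_kL_k|+\sum_k|L_k|$. The Schur test gives $\|J^{-1/2}\Xi J^{-1/2}\|\le1$ for $J=\oplus_jJ_jI$.

For Statement~2, each line contributes the block $\left(\begin{smallmatrix}I&U_k^*\\U_k&I\end{smallmatrix}\right)$ to the interconnection matrix. This is conjugate to the block for $U_k=I$ by $I\oplus U_k$, which commutes with the multipliers.

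The homotopy argument of~\cite{LWOL}, with conjugate multipliers at negative frequencies, now shows that every $F(U)$ is Hurwitz. This gives (iii). The inclusion is strict by Section~\ref{ex:A}.
\end{remark}

\begin{remark}[Control design]
For given terminations, the search for discs at one frequency is a linear matrix inequality with four real unknowns per line (Lemma~\ref{lem:disc}). The proof of Theorem~\ref{thm:main} also shows that finitely many frequency bands, with constant discs in each, always suffice. Once discs and terminations are fixed, a change of converter needs a check at that bus only. A new line needs a check at its two ends only.
\end{remark}

The next theorem shows that the criterion cannot be improved by local means. We fix the graph and the orders of the bus models, and regard $A_j,b_j,C_j,D_j,r_k,l_k$ as parameters.

\begin{theorem}\label{thm:opt}
Conditions C1--C2 form a sound local test. Every microgrid that passes some sound local test has $\alpha^\star\le0$. The set of parameters for which C1--C2 can be met is the interior of the set of parameters that pass some sound local test.
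\end{theorem}

\begin{proof}
See Appendix~\ref{app:rest}.
\end{proof}

\begin{remark}[Scope]
Tests that use global data, such as the spectrum of the admittance matrix, or that can recognize cycles, are not local tests in our sense. They can certify more, as Section~\ref{ex:B} shows. Also, Theorem~\ref{thm:opt} compares tests on each microgrid separately. It does not assert that one choice of discs serves all the networks accepted by a given protocol.
\end{remark}

Consider now voltages and currents with $p$ components, as in AC grids in a common rotating frame. Let the lines obey $\dot i_k=\Lambda_ki_k+G_k(v_j-v_{j'})$, and define $F(U)$ and $\alpha^\star$ as before. Let $\mathcal W_j(s)$ be the space of complex vectors $(x_j,(i_k)_{k\in\E_j})$ with $sx_j=A_jx_j-b_j\sum_k\A_{jk}i_k$. On this space put $v_j=C_jx_j-D_j\sum_k\A_{jk}i_k$ and
\[
y_{jk}=\begin{pmatrix}i_k\\ G_kv_j-\tfrac12\A_{jk}(sI-\Lambda_k)i_k\end{pmatrix}.
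\]

\begin{theorem}\label{thm:mimo}
Let $\Sigma$ be the set of $s\in\C$ at which there are no Hermitian $2p\times2p$ matrices $Q_k$ making $\sum_k\A_{jk}y_{jk}^*Q_ky_{jk}$ positive definite on $\mathcal W_j(s)$ for every $j$. Then $\Sigma$ is compact and $\alpha^\star=\max_{s\in\Sigma}\re s$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:rest}.
\end{proof}

The converse statements rest on the following result. A \emph{word} is an element of the free group on $a_1,\dots,a_{n_\ell}$, written in reduced form. It is evaluated at a tuple $X$ of square matrices by replacing $a_k$ by $X_k$ and $a_k^{-1}$ by $X_k^*$.

\begin{proposition}\label{prop}
Let $\mathbf F$ be a square matrix whose entries are finite complex linear combinations of words. For every unitary tuple $U$,
\[
\alpha(\mathbf F(U))\le\sup_P\alpha(\mathbf F(P)),
\]
where $P$ ranges over tuples of permutation matrices of all sizes.
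\end{proposition}

\begin{proof}
See Appendix~\ref{app:prop}.
\end{proof}

For Hermitian $\mathbf F$ this follows from the theorem of Lubotzky and Shalom~\cite{LS} that representations with finite image are dense in the unitary dual of a free group. In general that theorem gives only approximate eigenvectors, which do not imply nearby eigenvalues for non-normal matrices. We use instead the polynomial method of Chen, Garza-Vargas, Tropp and van Handel~\cite{CGTV}, applied to random covers in which $U$ is planted.

\section{Examples}\label{sec:ex}

All lines in this section have $L_k=1/(s+1)$, and we write $t=(s+1)^2$.

\subsection{Microgrid with sources and active loads}\label{ex:A}

Consider any graph in which every line joins a source to a load, with
\[
B_j=\frac1{\Delta_j(s+1)}\quad\text{and}\quad B_j=\frac{-\kappa}{\Delta_j(s+1)}
\]
respectively, where $\kappa>0$. All buses are stable, and the loads have negative incremental resistance.

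\emph{The conditions of~\cite{LWOL} fail for $\kappa\ge1/2$.} Take a load and $\omega=0$. Statement~1 fails because $B_j(0)<0$ and $J_j|B_j(0)|=2\kappa\ge1$. In Statement~2, the transposed $j$th row of $\A$ is an eigenvector of the extended subsystem, with eigenvalue $-\kappa$. On this vector the three quadratic forms are positive multiples of
\[
-2\kappa,\quad \tfrac12-2\kappa^2,\quad \sum_k\big(\kappa^2\Pi^k_{11}-2\kappa\re\Pi^k_{12}+\Pi^k_{22}\big).
\]
None is positive, since $\Pi_{11}^k\le0\le\Pi^k_{22}\le\re\Pi^k_{12}$.

On a ring, the same limit applies to any sound test that imposes one common constraint on each bus separately. Such a test would also accept the ring made only of loads, which has a mode with $t=2\kappa$.

\emph{Conditions C1--C2 hold for all $\kappa<1$.} Take $H_{jk}=0$. The zeros of $\chi_j$ are $-1\pm\mathbf j$ at a source and $-1\pm\sqrt\kappa$ at a load, so C1 holds. For $M>0$, give each line the disc with diameter $[-M,1]$ at its source and the disc with diameter $[-1/M,1]$ at its load. These satisfy \eqref{eq:pair} with $\beta=(1-M)/(1+M)$ at the source, and both contain $0$. The tests \eqref{eq:testa} become
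\[
|t|^2+(M+1)\re t>0,\qquad |t|^2>\kappa(1+1/M)\re t,
\]
where $|t|=1+\omega^2$ and $\re t=1-\omega^2$. Both hold with any $M>\kappa/(1-\kappa)$ for $\omega\le1$, and with $M=1$ for $\omega>1$. The certified range of $\kappa$ is thus doubled, in every such topology.

\subsection{A stable microgrid that no local test certifies}\label{ex:B}

Take a ring of $2n$ alternating sources and loads. Apart from $s=-1$, its modes satisfy $(1+t)(1-t/\kappa)=\lambda^2$ with $\lambda=\cos(\pi a/n)$, $a=0,\dots,n-1$. The roots $t$ are real, and the modes are stable exactly when $\kappa(2-\lambda^2)<2$.

The ring of six buses is therefore stable for $\kappa<8/7$. Its cover, the ring of twelve buses, has $\lambda=0$ and is stable only for $\kappa<1$. For $1\le\kappa<8/7$ the smaller ring is stable but passes no sound local test. In particular, the range found in Section~\ref{ex:A} is sharp.

\subsection{Weights that depend on the bus}

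As worded in~\cite{LWOL}, Statement~1 lets each bus choose its own combination of passivity and small gain. That reading is not valid. Join the buses
\[
B_1=\frac{100}{s+1},\qquad B_2=\frac{-50s}{(s+10)^2}
\]
by one line. The first satisfies the passivity constraint, since $2\re B_1=|B_1|^2/50$. The second satisfies the small-gain constraint, since
\[
J_2|B_2|=\frac{100\,\omega}{(\omega^2+100)\sqrt{1+\omega^2}}<1 .
\]
Both vanish at $\omega=\infty$. The characteristic polynomial is $s^4+22s^3+191s^2+2170s+10100$. Its third Hurwitz determinant is $-478960$, so the microgrid is unstable. The protocols proposed in the examples of~\cite{LWOL} use the same constraint at all buses and are not affected. In Theorem~\ref{thm:main}, it is \eqref{eq:pair} that lets neighbouring buses use different constraints safely.

\section{Conclusions}\label{sec:concl}

We have given a decentralized stability criterion for DC microgrids that holds exactly when all covers are stable with a common decay rate. Apart from the marginal case $\alpha^\star=0$, a microgrid that fails it has an unstable cover that looks the same from every bus. Any further reduction in conservatism must therefore use non-local information.

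\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use two lemmas. The first is a frequency-wise, finite-dimensional form of the duality in~\cite{LCD}.

\begin{lemma}\label{lem:alt}
Let $\V_j$ be complex vector spaces of dimension at most $d_0$, and let $E_{jk}:\V_j\to\C^p$, $k\in\E_j$, be linear. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] There are Hermitian $Q_k$ with $\sum_k\A_{jk}E_{jk}^*Q_kE_{jk}>0$ on $\V_j$ for every $j$.
\item[(b)] There are a unitary tuple $U$ of some size $d$ and vectors $x_j\in\V_j\otimes\C^d$, not all zero, with $(E_{j'k}\otimes I)x_{j'}=(E_{jk}\otimes U_k)x_j$ whenever line $k$ goes from $j$ to $j'$.
\end{enumerate}
In (b) one can take $d=d_0$.
\end{lemma}

\begin{proof}
Suppose both hold. Tensor the forms in (a) with $I$, evaluate them at the $x_j$, and add. The sum is positive, yet the two contributions of each line cancel. This is a contradiction.

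Suppose (a) fails. The subspace of all families $(\sum_k\A_{jk}E_{jk}^*Q_kE_{jk})_j$ then misses the open cone of positive definite families. By separation, there are $X_j\ge0$, not all zero, with $(X_j)_j$ orthogonal to this subspace. This means that $E_{jk}X_jE_{jk}^*=E_{j'k}X_{j'}E_{j'k}^*$ for every line. Write $X_j=x_jx_j^*$, where $x_j$ has $d_0$ columns. The matrices $E_{jk}x_j$ and $E_{j'k}x_{j'}$ then differ by a unitary right factor, which gives (b).
\end{proof}

Fix $s$, not a pole of a line. Let $\V_j(s)$ be the space of scalar solutions $(v,(w_k)_{k\in\E_j})$ of \eqref{eq:bus}. A \emph{certificate at $s$} is a family of Hermitian forms $q_{jk}$ on $\C^2$ such that
\begin{equation}\label{eq:neutral}
q_{j'k}(w,v)=-q_{jk}(v,w)
\end{equation}
and $\sum_kq_{jk}(v,w_k)$ is positive definite on $\V_j(s)$ for every $j$. The certificates at $s$ form an open convex set.

Apply Lemma~\ref{lem:alt} with $E_{jk}=(v,w_k)$ when $k$ leaves $j$, and $E_{jk}=(w_k,v)$ when it enters. Then (b) is the system \eqref{eq:bus}--\eqref{eq:link}. If $\mu_j(s)=\nu_j(s)=0$ for some $j$, then $s$ is an eigenvalue of every $F(U)$. Otherwise $\dim\V_j(s)=\Delta_j$ for all $j$. We obtain:

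\smallskip
\noindent$(\ast)$ \emph{A certificate at $s$ exists if and only if $s$ is not an eigenvalue of any $F(U)$. It suffices to consider $U$ of size $\Delta$.}
\smallskip

Near a point that has a certificate, the spaces $\V_j(s)$ vary continuously. The same forms therefore remain a certificate nearby.

\begin{lemma}\label{lem:disc}
If every bus passes the disc test at $s$, then
\begin{equation}\label{eq:qdisc}
q_{jk}(v,w)=|L_k|\big(\rho_{jk}^{-1}|w-c_{jk}v|^2-\rho_{jk}|v|^2\big)
\end{equation}
is a certificate, and $\D_{jk}=\{w/v:q_{jk}(v,w)<0\}$.

Conversely, all forms in any certificate are indefinite. If their coefficients of $|w|^2$ are nonzero, the sets $\{w/v:q_{jk}(v,w)<0\}$ are line discs for which every bus passes the test.
\end{lemma}

\begin{proof}
In both directions $(\mu_j,\nu_j)\ne(0,0)$, by the test or by $(\ast)$. A family satisfying \eqref{eq:neutral} has the form
\[
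q_{jk}=a_{jk}|w|^2-2\re(\overline{\gamma_{jk}v}\,w)-a_{j'k}|v|^2,\quad\gamma_{j'k}=-\overline{\gamma_{jk}}.
\]
Suppose all $a_{jk}\ne0$, and put
\[
c_{jk}=\frac{\gamma_{jk}}{a_{jk}},\quad t_{jk}=\frac{|L_k|^2}{a_{jk}},\quad \delta_k=\frac{|\gamma_{jk}|^2+a_{jk}a_{j'k}}{|L_k|^2}.
\]
Let $T_j=\sum_kt_{jk}$, $S_j=\sum_kt_{jk}\delta_k$ and $y_k=L_k(w_k-c_{jk}v)$. The bus equation becomes $h_jv=\nu_j\sum_ky_k$, and
\[
\sum_kq_{jk}=\sum_k|y_k|^2/t_{jk}-S_j|v|^2 .
\]
If $\nu_j=0$, then $v=0$, and this form is positive definite exactly when all $t_{jk}>0$.

Let $\nu_j\ne0$. The vector $(t_{jk})_k$ is orthogonal to the hyperplane $\sum_ky_k=0$ with respect to the form $\sum_k|y_k|^2/t_{jk}$, and the form takes the value $T_j$ on it. If $T_j=0$, it lies in the hyperplane and positivity fails. Otherwise we split $y$ along this vector and the hyperplane, and count negative squares. Positive definiteness is then seen to be equivalent to
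\begin{equation}\label{eq:pd}
\begin{gathered}
\text{all }t_{jk}>0,\ \text{ or exactly one }t_{jk}<0\text{ and }T_j<0;\\
\text{and}\quad |h_j|^2/T_j>|\nu_j|^2S_j .
\end{gathered}
\end{equation}

The forms \eqref{eq:qdisc} satisfy \eqref{eq:neutral} by \eqref{eq:pair}. They have $t_{jk}=|L_k|\rho_{jk}$, $\delta_k=1$ and $T_j=S_j=R_j$. For them \eqref{eq:pd} is the disc test, which proves the first assertion.

Now take a certificate with all $a_{jk}\ne0$. We claim that all $\delta_k>0$. Otherwise, let $k$ minimize $\delta_k$, so that $\delta_k\le0$. Then $a_{jk}a_{j'k}<0$, so $t_{jk}<0$ at one end $j$. At that bus $\nu_j\ne0$, $T_j<0$, and the other $t_{jl}$ are positive. Minimality gives $S_j\ge\delta_kT_j\ge0$, whereas \eqref{eq:pd} gives $S_j<0$. This proves the claim.

If some certificate contained a semidefinite form, a small perturbation would give a certificate with a definite form and all $a_{jk}\ne0$. The claim excludes this.

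Finally, put $\rho_{jk}=t_{jk}\sqrt{\delta_k}/|L_k|$ and $\beta_{jk}=c_{jk}/\rho_{jk}$. These satisfy \eqref{eq:pair} and describe the sets $\{q_{jk}<0\}$. Also $R_j=\sum_kt_{jk}\sqrt{\delta_k}$. If all $t_{jk}>0$, the Cauchy--Schwarz inequality gives $R_j^2\le T_jS_j$, and \eqref{eq:testa} follows. If $t_{jk}<0$, then $T_j,S_j<0$, and the same inequality gives
\begin{align*}
|t_{jk}|\sqrt{\delta_k}&=\Big(|T_j|+\sum_{l\ne k}t_{jl}\Big)^{1/2}\Big(|S_j|+\sum_{l\ne k}t_{jl}\delta_l\Big)^{1/2}\\
&\ge\sqrt{T_jS_j}+\sum_{l\ne k}t_{jl}\sqrt{\delta_l}.
\end{align*}
Hence $-R_j\ge\sqrt{T_jS_j}>|h_j|/|\nu_j|$, which is \eqref{eq:testb}.
\end{proof}

The proof of the theorem has four parts.

\smallskip
\noindent\textbf{Part 1: (ii) $\Leftrightarrow$ (iii).} A certificate can be perturbed so that all $a_{jk}\ne0$. The equivalence therefore follows from $(\ast)$ and Lemma~\ref{lem:disc}.

\smallskip
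\noindent\textbf{Part 2: (iii) $\Leftrightarrow$ (iv).} Proposition~\ref{prop} gives (iv) $\Rightarrow$ (iii). Conversely, the unitary tuples of size $\Delta$ form a compact set, so under (iii) the maximum of $\alpha(F(U))$ over them is negative. By $(\ast)$, every eigenvalue of a cover is an eigenvalue of one of these matrices or a pole $-r_k/l_k$. Hence $\alpha^\star<0$.

\smallskip
\noindent\textbf{Part 3: (i) $\Rightarrow$ (iii).} Fix a unitary tuple $U$ of size $d$. For $\tau\in[0,1]$, replace \eqref{eq:link} by
\begin{equation}\label{eq:hom}
\mu_{jk}w_{jk}-\nu_{jk}v_j=\tau U_{jk}\big(\mu_{jk}v_{j'}-\nu_{jk}w_{j'k}\big).
\end{equation}
Let $\Phi_\tau(s)$ be the determinant of the square system \eqref{eq:bus}, \eqref{eq:hom}. It is holomorphic near $\C_+$, and $\Phi_0=\pm\prod_j\chi_j^d$ has no zeros in $\C_+$ by C1.

Divide \eqref{eq:bus} by $\mu_j$ and \eqref{eq:hom} by $\mu_{jk}$. As $s\to\infty$, the system tends to the nonsingular system $v_j=0$, $w_{jk}=\tau U_{jk}v_{j'}$. Hence $\Phi_\tau$ has no zeros for large $|s|$, uniformly in $\tau$.

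Now let $s=\jw$, and take the certificate \eqref{eq:qdisc} provided by C2. For $\omega<0$, take the conjugate certificate. Extend its forms to $\C^2\otimes\C^d$ by summing over coordinates. Consider a solution of \eqref{eq:bus}, \eqref{eq:hom}. For a line $k$, put $q=q_{jk}$ and
\[
x=(v_j,w_{jk}),\qquad x'=(U_{jk}w_{j'k},U_{jk}v_{j'}).
\]
By \eqref{eq:neutral}, the line contributes $q(x)-q(x')$ to the sum of all the forms.

The vectors $e=(\mu_{jk},\nu_{jk})$ and $e'=(\nu_{j'k},\mu_{j'k})$ satisfy $q(e)<0<q(e')$ by C2, so they form a basis of $\C^2$. Write $x=e\otimes\xi+e'\otimes\eta$ and $x'=e\otimes\xi'+e'\otimes\eta'$. The two equations \eqref{eq:hom} for this line say that $\eta=\tau\eta'$ and $\xi'=\tau\xi$. The cross terms cancel, and
\[
q(x)-q(x')=(1-\tau^2)\big(q(e)\|\xi\|^2-q(e')\|\eta'\|^2\big)\le0 .
\]
Summed by buses, the same total is positive unless the solution is zero. Hence $\Phi_\tau(\jw)\ne0$.

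By the argument principle, $\Phi_1$ has no zeros in $\C_+$. Every solution of \eqref{eq:bus}--\eqref{eq:link} solves \eqref{eq:hom} with $\tau=1$. Therefore $F(U)$ is Hurwitz.

\smallskip
\noindent\textbf{Part 4: (ii) $\Rightarrow$ (i).} We construct the terminations from the branch recursion that is familiar for operators on trees~\cite{ABS}.

\emph{Step 1: a fixed point.} Take a certificate at $s$, and let $\D_{jk}=\{w/v:q_{jk}(v,w)<0\}$. By Lemma~\ref{lem:disc} these sets are M\"obius images of the unit disc.

Let $z\in\prod\overline{\D}_{jk}$. For given $(j,k)$, consider the elements of $\V_j(s)$ for which $(v,w_l)$ lies on the complex line of slope $z_{jl}$ for every $l\ne k$. They form a space of dimension at least one. On it the forms $q_{jl}$, $l\ne k$, are nonpositive, so $q_{jk}(v,w_k)$ is positive definite. Since $q_{jk}$ is indefinite on $\C^2$, the dimension is exactly one. By \eqref{eq:neutral},
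\[
\Gamma_s(z)_{j'k}:=v/w_k\in\D_{j'k}.
\]
This one-dimensional space is spanned by a vector of maximal minors of its defining equations. Thus $\Gamma_s(z)$ is holomorphic in $(s,z)$ and maps the closed polydisc continuously into the open one.

By the Earle--Hamilton theorem~\cite{EH}, a holomorphic map of a bounded domain into a compact subset of itself has a unique fixed point, and its iterates converge to that point. Let $\zeta(s)$ be the fixed point of $\Gamma_s$. The same certificate works near $s$, so $\zeta$ is holomorphic there, with values in the Riemann sphere, by Vitali's theorem.

The fixed point equations do not involve the certificate, and $\zeta(s)$ lies in the open discs. It is therefore unchanged by small changes of the certificate. By convexity, it does not depend on the certificate at all. Uniqueness also gives $\zeta(\bar s)=\overline{\zeta(s)}$.

For all large $|s|$, the unit discs pass the test, because $B_jL_k\to0$. There $|\zeta_{jk}|<1$, and
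\[
\zeta_{j'k}=\frac{B_jL_k}{1+B_j\sum_lL_l-B_j\sum_{l\ne k}L_l\zeta_{jl}}\to0 .
\]
So each $\zeta_{jk}$ is meromorphic near $\C_+\cup\{\infty\}$ and vanishes at $\infty$. Let $\mu^0_{jk}$ be the real monic polynomial whose zeros are the finitely many poles of $\zeta_{jk}$ in $\C_+$, with multiplicity.

\emph{Step 2: rational approximation.} Subtract from $\zeta_{jk}$ its principal parts at these poles. The remainder is holomorphic near the closed unit disc in the variable $(s-1)/(s+1)$. Approximate it by a Taylor polynomial, corrected by a constant so as to vanish at $s=\infty$, and add the principal parts back. For any $\epsilon>0$ this gives a termination $H_{jk}$ with $|H_{jk}-\zeta_{jk}|\le\epsilon$ on $\C_+$. Its denominator is $\mu^0_{jk}$ times a power of $s+1$.

For C1, consider
\[
\chi^0_j=\Big(\mu_j+\nu_j\sum_kL_k(1-\zeta_{jk})\Big)\prod_k\mu^0_{jk}.
\]
Up to sign, this is the determinant of the bus equation together with the equations $\mu^0_{jk}w_k=(\mu^0_{jk}\zeta_{jk})v$. Any solution has all $q_{jk}(v,w_k)\le0$ and is therefore zero. Thus $\chi_j^0$ has no zeros in $\C_+$. Divided by a suitable power of $s+1$, it tends to $1$ at infinity, so the quotient is bounded away from zero on $\C_+$. Replacing $\zeta$ by $H$ changes the quotient by $O(\epsilon)$. Hence C1 holds for small $\epsilon$.

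For C2, use the unit discs at high frequencies, where $|\zeta_{jk}|\le1/2$. Cover the remaining frequencies by finitely many compact bands, each with one certificate that has all $a_{jk}\ne0$. On each band, $\zeta_{jk}(\jw)$ stays in a compact subset of $\D_{jk}$ on the Riemann sphere. Hence $H_{jk}(\jw)\in\D_{jk}$ for small $\epsilon$, and Lemma~\ref{lem:disc} gives C2.

\smallskip
The last assertion of the theorem follows from (iv) and Lyapunov's indirect method. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop}}\label{app:prop}

We use two classical inequalities~\cite{BE}. For a complex polynomial $p$ of degree at most $q$ and a compact interval $I$, Markov's inequality is
\[
\max_I|p'|\le2q^2|I|^{-1}\max_I|p| .
\]
For $y\ge1$, Chebyshev's inequality gives
\[
|p(y)|\le\big(y+\sqrt{y^2-1}\big)^q\max_{[-1,1]}|p| .
\]

A tuple is \emph{monomial} if each of its matrices is a permutation matrix times a diagonal unitary matrix. The length of a word $g$ is $|g|$, and the empty word is $\emptyset$.

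\begin{lemma}\label{lem:trace}
For every unitary tuple $U$ and every $\epsilon>0$ there is a constant $C$ with the following property. Let $f=\sum_gf_gg$ be a combination of cyclically reduced words of length at most $m$, where $m\ge1$. Suppose that $|\tr f(V)|\le N$ for every $N$ and every monomial tuple $V$ of size $N$. Then $|\tr f(U)|\le Ce^{\epsilon m}$.
\end{lemma}

\begin{proof}
Choose $\eta=1/h$, with $h\ge2$ an integer, so small that $y=2/(1-\eta)-1$ satisfies $y+\sqrt{y^2-1}\le e^{\epsilon/2}$.

\emph{Step 1: random covers.} Fix $K\times K$ permutation matrices $T_k$, which we identify with permutations. For complex $K\times K$ matrices $Z_k$ with entries of modulus at most $1/2$, put
\[
P_k(Z)=(1-\eta)T_k+\eta Z_k/K .
\]
In Steps 1 and 2 we show that $|f_\emptyset|\le1$ and that, for any two such tuples $Z,Z'$ and any $\lambda\in[0,1]$,
\begin{equation}\label{eq:diff}
\big|\tr f(\lambda P(Z))-\tr f(\lambda P(Z'))\big|\le C_1m^4 .
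\end{equation}
Here $C_1$ depends only on $K$, $h$ and $n_\ell$.

Let $n\ge m$ be a multiple of $hK$, and take $K$ blocks of $n$ points. For each $k$ create the following classes of arrows.
\begin{itemize}
\item For each block $\xi$, there are $(1-\eta)n$ arrows from $\xi$ to $T_k(\xi)$. Each has a phase $z$ that equals $1$ with probability $\lambda$ and is otherwise uniform on the unit circle.
\item For each ordered pair of blocks $\xi,\xi'$, there are $\eta n/K$ arrows from $\xi$ to $\xi'$. Each has a phase $z$ with density $1+2\lambda\re(\overline{(Z_k)_{\xi'\xi}}\,z)$ relative to the uniform law.
\end{itemize}
For each $k$, exactly $n$ arrows leave and $n$ arrows enter each block. Attach their tails, and their heads, to the points of the block by uniformly random bijections. All choices are independent. Placing each phase in the position (head, tail) defines a random monomial tuple $V$ of size $Kn$.

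Write $np_c$ for the number of arrows in class $c$. Let $P_k^{(r)}$ have $(\xi',\xi)$ entry $\sum_cp_c\,\mathbb Ez_c^r$, summed over the classes for $k$ from $\xi$ to $\xi'$. Then
\begin{equation}\label{eq:mom}
P^{(1)}=\lambda P(Z),\qquad P^{(r)}=\lambda(1-\eta)T\quad(r\ge2).
\end{equation}

For $g\ne\emptyset$, the trace of $g(V)$ is a sum over the closed walks that spell $g$. We group the walks by \emph{pattern}, as in~\cite{Nica,LP}. A pattern records which visited points coincide, the block of each point, and the class of each distinct arrow.

Suppose a pattern has $v_\xi$ points in block $\xi$ and $e_c$ arrows in class $c$. Suppose that $o_{k\xi}$ of its $k$-arrows leave block $\xi$ and $\iota_{k\xi}$ enter it. Its contribution to $\mathbb E\tr g(V)$ is
\begin{equation}\label{eq:pattern}
\varphi\,\frac{\prod_\xi(n)_{v_\xi}\prod_c(np_c)_{e_c}}{\prod_{k,\xi}(n)_{o_{k\xi}}(n)_{\iota_{k\xi}}}.
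\end{equation}
The numerator counts the choices of points and arrows. The reciprocal of the denominator is the probability that they are attached as required. The expected product of phases, $\varphi$, does not depend on $n$.

Let $v$ and $e$ be the total numbers of points and arrows. Since $g$ is cyclically reduced, the graph of the pattern is connected and has minimum degree at least two. Hence $v\le e\le m$, and $v=e$ only if the graph is a cycle. In that case the walk goes round the cycle $r$ times and $g=u^r$.

The expression \eqref{eq:pattern} is $O(n^{v-e})$, and for a cycle it tends to $\varphi\prod_cp_c^{e_c}$. Summing over blocks and classes gives
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\mathbb E\tr g(V)=\sum_{(u,r):\,u^r=g}\tr u(P^{(r)}).
\end{equation}

\emph{Step 2: the polynomial method.} This step follows~\cite{CGTV}. Put $x=1/n$ and
\[
\Theta(x)=\prod_{i=0}^{m-1}(1-ix)^{2Kn_\ell}.
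\]
By \eqref{eq:pattern}, $n^{-1}\mathbb E\tr f(V)=\Psi(x)$ for a rational function $\Psi$ with $\Psi(0)=Kf_\emptyset$. Moreover, $\Theta\Psi$ is a polynomial of degree at most $q=(2Kn_\ell+3)m$.

By hypothesis, $|\Psi|\le K$ at all the admissible points $1/n$. Hence $|f_\emptyset|\le1$, and $|\Theta\Psi|\le K$ at those points.

Let $N_1=2q^2$ and $I=[0,1/(hKN_1)]$, and let $M$ be the maximum of $|\Theta\Psi|$ on $I$. Markov's inequality bounds $|(\Theta\Psi)'|$ on $I$ by $hKN_1^2M$. Every point of $I$ lies within $1/(2hKN_1^2)$ of an admissible point of $I$. Hence $M\le K+M/2$, so $M\le2K$ and $|(\Theta\Psi)'(0)|\le8hK^2q^4$.

Since $\Theta(0)=1$ and $|\Theta'(0)|\le Kn_\ell m^2$, we obtain $|\Psi'(0)|\le C_1m^4/2$. On the other hand, \eqref{eq:limit} gives
\[
\Psi'(0)=\sum_{g\ne\emptyset}f_g\sum_{u^r=g}\tr u(P^{(r)}).
\]
By \eqref{eq:mom}, the terms with $r\ge2$ do not depend on $Z$. The terms with $r=1$ sum to $\tr f(\lambda P(Z))-Kf_\emptyset$. Subtracting the expressions for $Z$ and $Z'$ gives \eqref{eq:diff}.

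\emph{Step 3: planting $U$.} Let $U$ have size $d$. We approximate its action on the sphere by permutations, in the manner of Lax~\cite{Lax}. Constants in $O(\cdot)$ depend only on $d$ in this step.

For any $\delta>0$ and large $K$, the unit sphere of $\C^d$ has a partition into $K$ cells $\Omega_\xi$ of equal measure and diameter at most $\delta$~\cite{Leo}. The measures of the sets $U_k\Omega_\xi\cap\Omega_{\xi'}$ form a multiple of a doubly stochastic matrix. By Birkhoff's theorem, there is a permutation $T_k$ such that $U_k\Omega_\xi$ meets $\Omega_{T_k(\xi)}$ for every $\xi$.

Choose $\phi_\xi\in\Omega_\xi$. Then
\[
\|\phi_{T_k(\xi)}-U_k\phi_\xi\|\le2\delta,\qquad \frac dK\sum_\xi\phi_\xi\phi_\xi^*=I+O(\delta).
\]
Multiply the $\phi_\xi$ by the inverse square root of the last matrix, and let $W^*$ have columns $\sqrt{d/K}\,\phi_\xi$. Then $W^*W=I$, and the columns of $Y_k=W^*T_k-U_kW^*$ have norm $O(\delta/\sqrt K)$. In particular, $\|Y_kW\|=O(\delta)$.

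Put $\widetilde U_k=WU_kW^*$ and $\widetilde T_k=(I-WW^*)T_k(I-WW^*)$. Using $T_kW=WU_k-T_kY_k^*U_k$, we find
\[
\widetilde T_k+\widetilde U_k-T_k=-WY_k+T_kY_k^*U_kW^*+W(Y_kW)W^* .
\]
The entries of this matrix are $O(\delta/K)$. Fix $\delta$, and with it $K$, so that they have modulus at most $\eta/(4K)$ and the entries of $\widetilde U_k$ have modulus at most $2d/K$. These choices do not depend on $f$ or $m$.

\emph{Step 4: extrapolation.} Let $\theta_0=1-\eta$ and $\theta_1=\theta_0-\eta/(8d)$. By Step 3, for $\theta\in\{\theta_0,\theta_1\}$ the tuple $(1-\eta)\widetilde T+\theta\widetilde U$ has the form $P(Z)$, with entries of $Z$ of modulus at most $1/2$. It is block diagonal with respect to the range of $W$ and its orthogonal complement. Only the first block depends on $\theta$. Put
\[
p(x)=\sum_gf_gx^{|g|}\tr g(U),\qquad \vartheta=\theta_1/\theta_0\in(0,1).
\]
Then \eqref{eq:diff} gives $|p(x)-p(\vartheta x)|\le C_1m^4$ on $[0,\theta_0]$.

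This difference has degree at most $m$ and vanishes at $0$. By Markov's inequality its modulus is at most $4C_1m^6x$ on $[0,\theta_0]$. Summing over $x,\vartheta x,\vartheta^2x,\dots$ and using $|p(0)|\le d$, we get
\[
\max_{[0,\theta_0]}|p|\le d+\frac{4C_1m^6}{1-\vartheta}.
\]
By Chebyshev's inequality and the choice of $\eta$, $|p(1)|$ is at most $e^{\epsilon m/2}$ times this bound. Since $p(1)=\tr f(U)$, the lemma follows.
\end{proof}

We now prove the proposition. Let $\alpha_0$ be the supremum in its statement. There is an $R$ with $\|\mathbf F(U)\|\le R$ for all unitary tuples.

A monomial tuple $V$ of size $N$ whose phases are $q$th roots of unity is a direct summand of a permutation tuple of size $Nq$. Hence $\alpha(\mathbf F(V))\le\alpha_0$. By continuity, this holds for every monomial tuple.

Suppose that $\mathbf F(U)$ has an eigenvalue $s_0$ with $\re s_0>\alpha_0$. Choose $t>0$ so large that
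\[
\varrho:=\max\{|s+t|:\ |s|\le R,\ \re s\le\alpha_0\}<|s_0+t| .
\]
Let $\mathbf F$ have size $n_F$ and involve words of length at most $m_0\ge1$. The sum of the diagonal entries of $(\mathbf F+tI)^m$ is a combination of words of length at most $m_0m$. Reducing these words cyclically does not change their traces at unitary tuples.

At a monomial tuple of size $N$, the trace of this combination is a sum of $n_FN$ $m$th powers of numbers of modulus at most $\varrho$. Lemma~\ref{lem:trace} therefore gives
\[
\big|\tr(\mathbf F(U)+tI)^m\big|\le Cn_F\varrho^me^{\epsilon m_0m}\qquad(m\ge1).
\]
For any square matrix $X$, the spectral radius equals $\limsup_m|\tr X^m|^{1/m}$. Thus $|s_0+t|\le\varrho e^{\epsilon m_0}$ for every $\epsilon>0$, a contradiction. \hfill$\blacksquare$

\section{Proofs of Theorems~\ref{thm:opt} and~\ref{thm:mimo}}\label{app:rest}

\emph{Theorem~\ref{thm:opt}.} Take the terminations and discs as labels. Each bus can check \eqref{eq:pair}, C1 and C2 from its view, and Theorem~\ref{thm:main} gives soundness.

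Suppose a microgrid passes a sound local test. Copy its labels to a cover. Every bus of the cover has the same view as the bus it copies, so every component of the cover passes and is stable. Hence $\alpha^\star\le0$.

The set of parameters satisfying C1--C2 is open, by (iii) and compactness. It therefore lies in the interior of the set that passes some sound local test. Conversely, at a point of that interior, the shifted model of Remark~\ref{rem:shift} passes some sound local test for small $\sigma>0$. Hence $\alpha^\star+\sigma\le0$, and Theorem~\ref{thm:main} gives C1--C2. \hfill$\blacksquare$

\smallskip
\emph{Theorem~\ref{thm:mimo}.} Apply Lemma~\ref{lem:alt} to the spaces $\mathcal W_j(s)$ and the maps $y_{jk}$. Consider alternative (b) for a line $k$ from $j$ to $j'$. Its first component says that the current at $j'$ is $U_k$ times the current $i_k$ at $j$. Its second component then says that
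\[
\big((sI-\Lambda_k)\otimes I\big)i_k=(G_k\otimes I)\big(v_j-(I\otimes U_k^*)v_{j'}\big).
\]
So (b) holds exactly when $s$ is an eigenvalue of some $F(U)$.

The dimensions of the spaces $\mathcal W_j(s)$ are bounded by some $d_0$ independent of $s$. Hence $\Sigma$ is the union of the spectra of $F(U)$ over the compact set of unitary tuples of size $d_0$, and it contains the spectrum of every cover. Thus $\Sigma$ is compact and $\alpha^\star\le\max_\Sigma\re s$. Proposition~\ref{prop} gives the reverse inequality. \hfill$\blacksquare$

\end{document}
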